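# A short proof of the moment bounds for randomly forced discrete nonlinear heat equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foondun and Khoshnevisan gave upper and lower bounds on the exponential growth rate of the moments of the solution to $u_{n+1}-u_n=\mathcal Lu_n+\sigma(u_n)\xi_n$ on $\mathbf Z^d$. We derive each bound by a short induction that advances the equation by a single time step. The argument needs no Duhamel formula, Picard iteration, Burkholder inequality or renewal inequality. The lower bound turns out to hold at every finite time. For $p>2$ the constant in the upper bound must depend on the law of the noise, and we identify the best one.

*Keywords:* hypercontractivity; intermittency; stochastic heat equations.

## 1. Introduction

The subject of this note is the stochastic heat equation in discrete time and space,

$$u_{n+1}(x)-u_n(x)=(\mathcal Lu_n)(x)+\sigma(u_n(x))\,\xi_n(x)\qquad(n\ge0,\ x\in\mathbf Z^d).\tag{1.1}$$

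Here $\mathcal L$ generates a random walk, $\sigma$ is Lipschitz, and the $\xi_n(x)$ are independent, identically distributed and centered. The walk averages the solution, while the noise builds peaks in it. The growth of the moments records which effect prevails. For linear $\sigma$ this question belongs to the theory of the parabolic Anderson model; see Carmona and Molchanov [5].

Foondun and Khoshnevisan [8, Theorem 2.1] bounded the growth rate for nonlinear $\sigma$ from both sides, in terms of one explicit function $\Upsilon$. Their proof adapts their work on the continuous equation [7]. It starts from Duhamel's formula. Burkholder's inequality gives two estimates for the stochastic convolution in weighted norms, and a Picard scheme turns these into the upper bound. The lower bound comes from showing that a renewal inequality has no finite solution. Later work on semi-discrete and fully discrete equations uses the same tools [6, 9].

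In discrete time the Picard scheme is easy to avoid, since (1.1) is a recursion. That shortcut still leaves Duhamel's formula, a martingale inequality, and a convolution inequality involving all earlier times. We remove these too, by strengthening the statement to be proved. Instead of $u_n(x)$, we estimate every average $\sum_x\mu(x)u_n(x)$, and compare its squared norm with $\lambda^nQ(\mu)$ for an explicit quadratic form $Q$. This comparison passes directly from time $n$ to time $n+1$, in either direction.

The ingredients have a history. The kernel of $Q$ is the resolvent of the difference of two independent walks, familiar from the two-particle eigenvalue problem for the Anderson model [5]. The treatment of $p>2$ is the standard tensorization of a hypercontractive inequality [1, 11], which Caravenna, Sun and Zygouras [4] applied to directed polymers. Lemma 3.2 is a special case of an inequality of Pinelis [12] and Rio [13], and we include its usual proof. What this note adds is the induction that combines these ingredients for the nonlinear equation.

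Section 2 states the results and explains two corrections that the statement in [8] requires. The complete proof of the main theorem consists of Sections 3, 4 and 5.1. Section 5.2 treats finitely supported initial data, and the example in Section 6 shows that our constant is optimal. We write $\|X\|_p:=(\mathrm E|X|^p)^{1/p}$.

## 2. Main results

Let $P_{x,y}=P_{0,y-x}$ be the transition probabilities of an arbitrary random walk on $\mathbf Z^d$. Then (1.1) reads

$$u_{n+1}(x)=\sum_{y}P_{x,y}u_n(y)+\sigma(u_n(x))\,\xi_n(x).\tag{2.1}$$

A solution is a random field for which, almost surely, the series converge and (2.1) holds. Our standing assumptions are those of [8]:

- $u_0$ is bounded and nonrandom;
- $\sigma:\mathbf R\to\mathbf R$ has a finite Lipschitz constant $\mathrm{Lip}_\sigma$;
- the $\xi_n(x)$ are independent copies of a variable $\xi$ with mean $0$ and variance $1$.

Put $L_\sigma:=\inf_{z\ne0}|\sigma(z)/z|$ and $\phi(\theta):=\sum_x\mathrm e^{\mathrm ix\cdot\theta}P_{0,x}$. For $\lambda>1$ and $s\in(0,\infty]$, define

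$$\Upsilon(\lambda):=\frac1{(2\pi)^d}\int_{(-\pi,\pi)^d}\frac{\mathrm d\theta}{\lambda-|\phi(\theta)|^2},\qquad \Upsilon^{-1}(s):=\sup\{\lambda>1:\Upsilon(\lambda)>s\},$$

with $\sup\varnothing:=1$ and $0^{-2}:=\infty$. The function $\Upsilon$ is strictly decreasing, and $\Upsilon(\lambda)\le1/(\lambda-1)$. Hence

$$1\le\Upsilon^{-1}(K^{-2})\le1+K^2\qquad(K\ge0).\tag{2.2}$$

For $p\in[2,\infty)$ and $\xi\in L^p$, let $\kappa_p$ be the least nonnegative constant such that

$$\|a+b\xi\|_p^2\le a^2+\kappa_p^2b^2\qquad\text{for all }a,b\in\mathbf R.\tag{2.3}$$

Set $\kappa_p:=\infty$ if $\xi\notin L^p$. Clearly $\kappa_2=1$, and Lemma 3.2 shows that $\kappa_p\le\sqrt{p-1}\,\|\xi\|_p$.

**Theorem 2.1.** *Equation (1.1) has an a.s.-unique solution. If $p\in[2,\infty)$ and $\xi\in L^p$, then*

$$\limsup_{n\to\infty}\frac1n\sup_{x}\ln\|u_n(x)\|_p\le\frac12\ln\Upsilon^{-1}\big((\kappa_p\mathrm{Lip}_\sigma)^{-2}\big).\tag{2.4}$$

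*If $\alpha:=\inf_xu_0(x)>0$ and $L_\sigma>0$, then for all $p\in[2,\infty)$, $n\ge0$ and $x\in\mathbf Z^d$,*

$$\|u_n(x)\|_p\ge\alpha\,\big[\Upsilon^{-1}(L_\sigma^{-2})\big]^{n/2}.\tag{2.5}$$

The lower bound of [8] is $\inf_x\limsup_n n^{-1}\ln\|u_n(x)\|_p\ge\frac12\ln\Upsilon^{-1}(L_\sigma^{-2})$. It follows at once from (2.5).

The upper bound printed in [8] is (2.4) with $\kappa_p$ replaced by $c_p$, the best constant in Burkholder's inequality $\|M_n\|_p\le c_p\|[M]_n^{1/2}\|_p$ for martingales. Burkholder [2] proved that $c_p=p-1$ for $p\ge2$. We use this value only to compare the two statements.

For $p>2$ the printed bound is false for some noises, even bounded ones; see Section 6. The reason is that the factors $\xi_j(y)^2$ are missing from the square function in [8, (4.6)]. Restoring them gives the constant $c_p\|\xi\|_p$, which is at least $\kappa_p$, so (2.4) contains the repaired result. The next proposition shows more: (2.4) contains the printed bound for every noise law for which that bound is a theorem.

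**Proposition 2.2.** *Fix $p\in[2,\infty)$, the law of $\xi$, and $c\in(0,\infty)$. Inequality (2.4), with $c$ in place of $\kappa_p$, holds for all walks, all $\sigma$ and all $u_0$ if and only if $c\ge\kappa_p$.*

In particular, the printed constant $c_p$ is valid whenever $\|\xi\|_p\le\sqrt{p-1}$. This covers every noise when $p=2$, and Gaussian and symmetric Bernoulli noise for all $p$.

The second correction concerns constant $\sigma$. The convention $\Upsilon^{-1}(1/0):=0$ of [8] must be replaced by the value $1$ given above, as the example $\sigma\equiv0$, $u_0\equiv1$ shows.

The same induction gives the companion result [8, Theorem 2.3], again with the constant $\kappa_p$, and with a lower limit in place of an upper one.

**Theorem 2.3.** *Suppose that the walk has bounded steps, $u_0\not\equiv0$ has finite support, $\sigma(0)=0$ and $L_\sigma>0$. If $p\in[2,\infty)$ and $\xi\in L^p$, then*

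$$\begin{aligned}\frac12\ln\Upsilon^{-1}(L_\sigma^{-2})&\le\liminf_{n\to\infty}\frac1n\sup_x\ln\|u_n(x)\|_p\\&\le\limsup_{n\to\infty}\frac1n\ln\Big\|\sup_x|u_n(x)|\Big\|_p\le\frac12\ln\Upsilon^{-1}\big((\kappa_p\mathrm{Lip}_\sigma)^{-2}\big).\end{aligned}$$

## 3. Some auxiliary results

### 3.1. A quadratic form

From now on $\mu$ denotes a probability measure on $\mathbf Z^d$, and $\delta_x$ is the unit mass at $x$. Write

$$\langle\mu,h\rangle:=\sum_y\mu(y)h(y),\qquad|\mu|^2:=\sum_y\mu(y)^2,\qquad(\mu P)(y):=\sum_x\mu(x)P_{x,y}.$$

For a fixed $\lambda>1$, and with $\hat\mu(\theta):=\sum_y\mathrm e^{\mathrm iy\cdot\theta}\mu(y)$, define

$$Q(\mu):=\frac1{(2\pi)^d}\int_{(-\pi,\pi)^d}\frac{|\hat\mu(\theta)|^2}{\lambda-|\phi(\theta)|^2}\,\mathrm d\theta.$$

**Lemma 3.1.** *For all $\mu$ and $x$, we have $0\le Q(\mu)\le Q(\delta_x)=\Upsilon(\lambda)$ and*

$$Q(\mu P)+|\mu|^2=\lambda Q(\mu).\tag{3.1}$$

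*Proof.* The first claim holds because $|\hat\mu|\le1=|\hat\delta_x|$. Since $\widehat{\mu P}=\hat\mu\phi$, the difference $\lambda Q(\mu)-Q(\mu P)$ equals $(2\pi)^{-d}\int|\hat\mu|^2$. By Parseval's identity this is $|\mu|^2$. ∎

### 3.2. The size of $\kappa_p$

**Lemma 3.2.** *If $p\in[2,\infty)$ and $\xi\in L^p$, then $\kappa_p\le\sqrt{p-1}\,\|\xi\|_p$.*

*Proof.* Assume $p>2$, and let $h(t):=\mathrm E|1+t\xi|^p$. Then $h\ge1$ by Jensen's inequality, and $h$ is $C^2$ by dominated convergence. Also $h(0)=1$ and $h'(0)=p\,\mathrm E\xi=0$. By Hölder's inequality,

$$h''(t)=p(p-1)\,\mathrm E\big(|1+t\xi|^{p-2}\xi^2\big)\le p(p-1)\,h(t)^{1-2/p}\|\xi\|_p^2.$$

As $s\mapsto s^{2/p}$ is concave, $(h^{2/p})''\le\frac2p h^{2/p-1}h''\le2(p-1)\|\xi\|_p^2$. Taylor's formula now gives $\|1+t\xi\|_p^2\le1+(p-1)\|\xi\|_p^2\,t^2$. This proves the required inequality for $a\ne0$ by homogeneity, and the case $a=0$ is clear. ∎

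For bounds of this type on $\kappa_p$, whose reciprocal is the usual hypercontractivity constant, see also [3, 11].

## 4. An a priori estimate

Existence and uniqueness are immediate. Let $p\ge2$ be such that $\xi\in L^p$; the choice $p=2$ is always possible. Suppose that $u_n$ is a function of $\xi_0,\dots,\xi_{n-1}$ and that $\sup_x\|u_n(x)\|_p<\infty$, as is the case for $n=0$. Then the series in (2.1) converges absolutely, almost surely and in $L^p$. Moreover, $\|\sigma(u_n(x))\xi_n(x)\|_p=\|\sigma(u_n(x))\|_p\|\xi\|_p$ by independence. So (2.1) determines $u_{n+1}$ almost surely, and $u_{n+1}$ has the corresponding two properties.

The only estimate we need concerns one time step.

**Proposition 4.1.** *Let $p\in[2,\infty)$ and $\xi\in L^p$. For all $n\ge0$ and all $\mu$,*

$$\|\langle\mu,u_{n+1}\rangle\|_p^2\le\|\langle\mu P,u_n\rangle\|_p^2+\kappa_p^2\sum_y\mu(y)^2\,\|\sigma(u_n(y))\|_p^2.\tag{4.1}$$

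*Equality holds when $p=2$.*

*Proof.* Let $X,Y\in L^p$, with $(X,Y)$ independent of $\xi$. Apply (2.3) conditionally on $(X,Y)$, and then the triangle inequality in $L^{p/2}$:

$$\|X+Y\xi\|_p^2\le\|X^2+\kappa_p^2Y^2\|_{p/2}\le\|X\|_p^2+\kappa_p^2\|Y\|_p^2.\tag{4.2}$$

Both inequalities are equalities when $p=2$. By (2.1),

$$\langle\mu,u_{n+1}\rangle=\langle\mu P,u_n\rangle+\sum_y\mu(y)\sigma(u_n(y))\,\xi_n(y),$$

where all series converge absolutely in $L^p$. Add the terms of the last sum one at a time. Each new $\xi_n(y)$ is independent of $u_n$ together with the terms already added, so (4.2) applies at every stage. Passing to the limit gives (4.1). ∎

## 5. Proof of main results

### 5.1. Proof of Theorem 2.1

Existence and uniqueness were settled in Section 4.

*Step 1: the upper bound.* Fix $\lambda>\Upsilon^{-1}((\kappa_p\mathrm{Lip}_\sigma)^{-2})$. Since $\Upsilon$ is strictly decreasing, $\rho:=\kappa_p\mathrm{Lip}_\sigma\sqrt{\Upsilon(\lambda)}<1$. Put

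$$B:=\sup_x|u_0(x)|,\qquad C:=\frac{\kappa_p(|\sigma(0)|+B\,\mathrm{Lip}_\sigma)}{1-\rho}.$$

We show by induction on $n$ that

$$\|\langle\mu,u_n\rangle\|_p^2\le B^2+C^2\lambda^nQ(\mu)\qquad\text{for all }\mu.\tag{5.1}$$

This is clear for $n=0$. If it holds for $n$, then the choice $\mu=\delta_y$ gives

$$\|u_n(y)\|_p\le B+C\lambda^{n/2}\sqrt{\Upsilon(\lambda)}.\tag{5.2}$$

Since $|\sigma(z)|\le|\sigma(0)|+\mathrm{Lip}_\sigma|z|$, it follows that $\kappa_p\|\sigma(u_n(y))\|_p\le(1-\rho)C+\rho C\lambda^{n/2}\le C\lambda^{n/2}$. Hence, by (4.1) and (3.1),

$$\|\langle\mu,u_{n+1}\rangle\|_p^2\le B^2+C^2\lambda^n\big(Q(\mu P)+|\mu|^2\big)=B^2+C^2\lambda^{n+1}Q(\mu).$$

This completes the induction. So (5.2) holds for all $n$ and $y$, and the left side of (2.4) is at most $\frac12\ln\lambda$. Let $\lambda$ decrease to $\Upsilon^{-1}((\kappa_p\mathrm{Lip}_\sigma)^{-2})$ to obtain (2.4).

*Step 2: the lower bound.* It suffices to treat $p=2$. Suppose that $\lambda>1$ and $\Upsilon(\lambda)>L_\sigma^{-2}$, and put $A:=\alpha^2/\Upsilon(\lambda)$. We show by induction on $n$ that

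$$\|\langle\mu,u_n\rangle\|_2^2\ge A\lambda^nQ(\mu)\qquad\text{for all }\mu.\tag{5.3}$$

This is true for $n=0$ because $Q(\mu)\le\Upsilon(\lambda)$. If it holds for $n$, then the choice $\mu=\delta_y$ gives $\|\sigma(u_n(y))\|_2^2\ge L_\sigma^2A\lambda^n\Upsilon(\lambda)\ge A\lambda^n$. Hence, by the equality case of (4.1) and by (3.1),

$$\|\langle\mu,u_{n+1}\rangle\|_2^2\ge A\lambda^n\big(Q(\mu P)+|\mu|^2\big)=A\lambda^{n+1}Q(\mu).$$

This completes the induction. With $\mu=\delta_x$, (5.3) says that $\|u_n(x)\|_2^2\ge\alpha^2\lambda^n$. The same inequality holds for $\lambda=1$, since taking expectations in (2.1) shows that $\mathrm Eu_n(x)\ge\alpha$. The supremum over these values of $\lambda$ gives (2.5). ∎

### 5.2. Proof of Theorem 2.3

The steps are bounded and $\sigma(0)=0$. So by (2.1), $u_n$ vanishes outside a nonrandom ball containing $N_n=O(n^d)$ lattice points. Choose the ball to contain the support of $\delta_0P^{n-1}$ as well. Then $\mathrm E\sup_x|u_n(x)|^p\le N_n\sup_x\mathrm E|u_n(x)|^p$, and the last inequality of the theorem follows from (2.4). The middle inequality is trivial.

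For the first inequality, put $D_n(\mu):=\sum_x\|\langle\mu(\cdot-x),u_n\rangle\|_2^2$. Summing the equality case of (4.1) over the translates of $\mu$ gives

$$D_{n+1}(\mu)\ge D_n(\mu P)+L_\sigma^2|\mu|^2D_n(\delta_0).\tag{5.4}$$

In particular, $D_1(\mu)\ge\beta|\mu|^2$, where $\beta:=L_\sigma^2\sum_xu_0(x)^2>0$.

Suppose that $\Upsilon(\lambda)>L_\sigma^{-2}$. By Parseval's identity, $|\mu|^2\ge(\lambda-1)Q(\mu)$. This starts the induction of Step 2 at $n=1$, and (5.4) and (3.1) then yield

$$D_n(\mu)\ge\beta(\lambda-1)\lambda^{n-1}Q(\mu)\qquad(n\ge1).$$

Whether or not such a $\lambda$ exists, (5.4) and the Cauchy–Schwarz inequality give

$$D_n(\delta_0)\ge D_1(\delta_0P^{n-1})\ge\beta\,|\delta_0P^{n-1}|^2\ge\beta/N_n.$$

Together these show that $\liminf_nn^{-1}\ln D_n(\delta_0)\ge\ln\Upsilon^{-1}(L_\sigma^{-2})$. It remains to note that $D_n(\delta_0)\le N_n\sup_x\|u_n(x)\|_p^2$. ∎

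## 6. An example

Take $u_0\equiv1$ and $\sigma(z)=\nu z$ with $\nu\ne0$. By translation invariance, $m_n:=\|u_n(x)\|_p$ does not depend on $x$. Equation (2.1) becomes

$$u_{n+1}(x)=(1+\nu\xi_n(x))\,u_n(x)+\sum_{y\ne x}P_{x,y}\big(u_n(y)-u_n(x)\big).$$

If $\xi\in L^p$, independence and the triangle inequality give

$$m_{n+1}\ge\big(\|1+\nu\xi\|_p-2(1-P_{0,0})\big)\,m_n.\tag{6.1}$$

On the other hand, by (2.2), inequality (2.4) with a constant $c$ in place of $\kappa_p$ would imply

$$\limsup_{n\to\infty}m_n^{1/n}\le\sqrt{1+c^2\nu^2}.\tag{6.2}$$

*Proof of Proposition 2.2.* If $c\ge\kappa_p$, the claim follows from (2.4), because $\Upsilon^{-1}$ is nonincreasing.

Now let $c<\kappa_p$, and suppose first that $\xi\in L^p$. By the minimality of $\kappa_p$, continuity and scaling, some $\nu\ne0$ satisfies $\|1+\nu\xi\|_p>\sqrt{1+c^2\nu^2}$. Then (6.1) contradicts (6.2) for every walk with $P_{0,0}$ close enough to $1$.

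Finally, suppose that $\xi\notin L^p$. Since $\mathrm Eu_n(x)=1$, the coefficient $\nu u_n(x)$ of $\xi_n(x)$ in (2.1) is nonzero with positive probability. Conditioning on $u_n$ shows that $m_{n+1}=\infty$ for all $n\ge0$, so (6.2) fails again. ∎

For a concrete case, take $p=4$ and $\nu=1$. Let $\xi$ take each of the values $\pm36$ with probability $1/2592$, and the value $0$ otherwise. Then $\mathrm E\xi=0$, $\mathrm E\xi^2=1$ and $\mathrm E(1+\xi)^4=1303>6^4$. By (6.1), $m_n\ge4^n$ for every walk. The constant $c_4=3$ would instead give $\limsup_nm_n^{1/n}\le\sqrt{10}<4$.
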